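\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem} \setlist[enumerate]{label={\upshape(\roman*)}}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\ee}{\mathbf e}
\renewcommand{\O}{\mathcal O}
\newcommand{\Bscr}{\mathscr B}
\newcommand{\Cscr}{\mathscr C}
\newcommand{\Escr}{\mathscr E}
\newcommand{\Fscr}{\mathscr F}
\newcommand{\Gscr}{\mathscr G}
\newcommand{\Nscr}{\mathscr N}
\newcommand{\Xscr}{\mathscr X}
\newcommand{\uu}{\mathfrak u}
\newcommand{\vv}{\mathfrak v}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
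\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title{The Distribution of $a$-Numbers in Artin--Schreier Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a curve $X$ over a finite field of odd characteristic $p$, together with a branch locus. We determine the limiting distribution of the $a$-number of a random $\ZZ/p\ZZ$-cover of $X$ as the ramification grows, answering a question of Booher and Cais. The excess of the $a$-number over their lower bound converges in law to the dimension of the space of sections of a random symplectic bundle of rank $p-1$ on $X$. For the projective line this law is given by a product formula. The proof attaches a symplectic bundle to each cover and uses unipotent dynamics to show that these bundles equidistribute.
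\end{abstract}

\maketitle

\section{Introduction}

Let $k=\FF_q$ be a finite field of odd characteristic $p=2r+1$, and let $\pi:Y\to X$ be a branched $\ZZ/p\ZZ$-cover of curves over $k$. All our curves are smooth, projective and geometrically connected. Write $S$ for the set of closed points of $X$ over which $\pi$ ramifies, and $d_Q$ for the ramification break above $Q\in S$. The genus and $p$-rank of $Y$ can be read off from $X$ and the divisor $D=\sum_{Q\in S}d_Q[Q]$, by the Riemann--Hurwitz and Deuring--Shafarevich formulae:
\[
2g_Y-2=p(2g_X-2)+(p-1)(\deg D+\deg S),\qquad f_Y-1=p(f_X-1)+(p-1)\deg S .
\]
The next invariant of the $p$-torsion of the Jacobian is the \emph{$a$-number} $a_Y$, the dimension of the kernel of the Cartier operator $V$ on $H^0(Y,\Omega^1_Y)$. It is determined by $X$ and $D$ in some cases, for instance when $X=\PP^1$ and every $d_Q$ divides $p-1$ \cite{FP}, but not in general. Booher and Cais \cite[Theorem 1.1]{BC} proved that $a_Y\ge L(D)$, where
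\begin{equation}\label{eq:L}
L(D):=\sum_{Q\in S}L(d_Q)\deg Q,\qquad
L(d):=\sum_{i=r+1}^{p-1}\left(\fl{\frac{id}{p}}-\fl{\frac{id}{p}-\Bigl(1-\frac1p\Bigr)\frac{(r+1)d}{p}}\right).
\end{equation}
They also proved an upper bound. For large $p$ and large ramification the two bounds are about $g_Y/2$ and $2g_Y/3$.

Later work has concentrated on whether the lower bound is attained. Over an algebraically closed field and for ordinary $X$, this was shown for $p=3,5$ in \cite{AMBB}, and for all $p$ by Cais and Ulmer \cite{CU}; see also \cite{Shi}. The computations in \cite[Remark 1.5]{AMBB} suggest that about $(p-1)/p$ of the covers of the affine line over $\FF_p$ attain it. They also exhibit a non-ordinary $X$ over $\FF_3$ and a divisor $D$ for which no cover attains it.

Booher and Cais \cite[\S7.2]{BC} asked for the limiting distribution of $a_Y$ when $X$ and $S$ are fixed and $\deg D\to\infty$, by analogy with the heuristics of Cais, Ellenberg and Zureick-Brown \cite{CEZB}. The closest result of this kind that we know is due to Garton, Thunder and Weir \cite{GTW}, who treat the curves $y^2=f(x)$ with $f$ cubefree in characteristic three using the geometry of numbers. In this paper we answer the question for all $X$, all $S$ and all odd $q$.

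Fix $X$ and a finite nonempty set $S$ of closed points. We let $D=\sum_{Q\in S}d_Q[Q]$ range over divisors whose coefficients are positive and prime to $p$. Let $\Cscr(D)$ be the finite set of $\ZZ/p\ZZ$-covers of $X$ with branch locus $S$ and breaks $d_Q$, counted as characters of $\pi_1(X-S)$ and given the uniform measure. A \emph{symplectic bundle} on $X$ is a vector bundle with a perfect alternating pairing valued in $\Omega^1_X$. Let $\Bun_X$ be the set of isomorphism classes of symplectic bundles of rank $p-1$. The \emph{Siegel measure} is the probability measure on $\Bun_X$ that weights $\Fscr$ in proportion to $1/|\Aut\Fscr|$ (see \S\ref{sec:equi}). We set
\[
\mu_X(j):=\text{the Siegel measure of }\{\Fscr\in\Bun_X: h^0(\Fscr)=j\}.
\]

\begin{thm}\label{thm:main}
For every $j\ge0$,
\[
\lim_{\deg D\to\infty}\frac{\#\{Y\in\Cscr(D): a_Y=L(D)+j\}}{\#\Cscr(D)}=\mu_X(j).
\]
Moreover $\mu_X(0)\ge (q-2)/(q-1)$, and there is a constant $c=c(X,S)$ such that, for $\deg D$ sufficiently large, $\Prob(a_Y\ge L(D)+j)\le c\,q^{-j/p}$ for all $j\geq 0$.
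\end{thm}

In particular, the average $a$-number is $L(D)+\sum_j j\mu_X(j)+o(1)$. The lower bound is attained over $k$ for every base curve, ordinary or not, once $\deg D$ is large. The limit does not depend on $S$, or on how the ramification is shared among the branch points. For the projective line we can compute it.

\begin{cor}\label{cor:p1}
For $X=\PP^1$ the limiting distribution is given by
\[
\sum_{j\ge0}\mu_{\PP^1}(j)z^j=\prod_{i=1}^{r}\frac{(1-q^{1-2i})(1+zq^{-i})}{1-zq^{-r-i}}.
\]
Thus the proportion of $f\in k[x]$ of degree $d$ for which $y^p-y=f(x)$ has $a$-number $L(d)$ tends to $(1-q^{-1})(1-q^{-3})\cdots(1-q^{2-p})$ as $d\to\infty$ with $p\nmid d$.
\end{cor}

Part of the argument applies to cyclic covers of any $p$-power degree and needs no limit. Suppose that $\pi$ has group $\langle\sigma\rangle$ of order $N=2m+1$, a power of $p$, and put $T=\sigma-1$. Let $R_Q$ be the completion of $\pi_*\O_Y$ at $Q$. We define a sum of local invariants
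\begin{equation}\label{eq:lambda}
\lambda(\pi):=\frac12\sum_{Q\in S}\dim_k\frac{\ker(T^m\mid R_Q/R_Q^p)}{\im(T^{m+1}\mid R_Q/R_Q^p)}.
\end{equation}

\begin{thm}\label{thm:cyclic}
For every such cover $a_Y\ge\lambda(\pi)$, and $\lambda(\pi)=L(D)$ when $N=p$. Among the $\ZZ/N\ZZ$-covers of $\PP^1_k$ that are \'etale over the affine line and totally ramified at $\infty$ with any given sequence of breaks, a proportion at least $(q-2)/(q-1)$ satisfy $a_Y=\lambda(\pi)$.
\end{thm}

For $N=p$ this recovers the main theorem of \cite{CU}, by semicontinuity of the $a$-number. It also gives examples over the prime field for every $d$, a point left open there.

\begin{remark}
Theorem~\ref{thm:main} cannot in general be obtained from the moments of $q^{a_Y-L(D)}$. By the analysis of monomial covers in \cite[\S7.1]{BC}, the curve $y^p-y=x^d$ has $a_Y-L(d)=\frac{(p-1)(p^2-2p+3)}{12p^2}d+O(1)$. There are only $O(q^{(p-1)d/p})$ covers with $D=d[\infty]$, so for $p\ge17$ even the first moment is unbounded. Our method gives no rate of convergence in Theorem~\ref{thm:main}.
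\end{remark}

\subsection{Outline of the Proof}

The $a$-number of $Y$ is $h^0(\Bscr_Y)$, where $\Bscr_Y$ is the sheaf of locally exact differentials. As in \cite{BC} and \cite{CU}, we filter by the kernels of the powers of $T$. In \S\ref{sec:cyclic} we combine this filtration with Raynaud's symplectic pairing on $\Bscr_Y$ \cite[\S4]{Ray}. For $N=p$ the graded pieces of $\pi_*\Bscr_Y$ form a chain $\Gscr_0\supset\dots\supset\Gscr_{p-1}$ whose middle term $\Gscr_r$ is symplectic, and
\[
a_Y=\lambda(\pi)+h^0(\Gscr_r)\qquad\text{whenever }H^0(\Gscr_{r+1})=0 .
\]
In \S\ref{sec:local} we compute these bundles for the cover $y^p-y=f$. At each branch point, $\Gscr_r$ is obtained from $\Bscr_X$ by stretching along the Lagrangian subspace spanned by $f,f^2,\dots,f^r$.

The law of these modifications is invariant under changes of local coordinate. In \S\ref{sec:bounds} we use this to bound the average number of sections. That proves Theorem~\ref{thm:cyclic}, shows that $\Gscr_{r+1}$ rarely has sections, and prevents $\Gscr_r$ from escaping to infinity in $\Bun_X$.

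It remains to show that $\Gscr_r$ equidistributes. The difficulty is that the Lagrangians above form a family of dimension $2r-1$ in a Grassmannian of dimension $r(r+1)/2$, so for $p\ge7$ mixing alone does not suffice. The tangent spaces to this family are spaces of Hankel matrices. In \S\ref{sec:equi} we deduce, following an idea of Shah \cite{Shah}, that any limit measure is invariant under the corresponding unipotent group. The classification theorems of Ratner \cite{Rat} and Margulis--Tomanov \cite{MT} concern characteristic zero, so in \S\ref{sec:measures} we prove the case we need by adapting their shearing argument. Corollary~\ref{cor:p1} is proved in \S\ref{sec:examples}.

\section{Cyclic Covers and Exact Differentials}\label{sec:cyclic}

Let $F$ be the absolute Frobenius of $X$ and put $\Bscr_X:=F_*\O_X/\O_X$. This is a vector bundle of rank $p-1$ with $\chi(\Bscr_X)=0$, on which a function $c$ acts by $c*\varphi:=c^p\varphi$. The map $\varphi\mapsto d\varphi$ identifies $\Bscr_X$ with the kernel of $V:F_*\Omega^1_X\to\Omega^1_X$, so $a_X=h^0(\Bscr_X)$. Raynaud's pairing is
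\[
\langle\varphi,\psi\rangle:=V(\varphi\,d\psi)\in\Omega^1_X .
\]
If $w$ is not a $p$-th power and $1\le i,j\le p-1$, then
\begin{equation}\label{eq:pairing}
\langle w^i,w^j\rangle=\begin{cases} j\,dw&\text{if }i+j=p,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Taking $w$ to be a uniformizer shows that $\Bscr_X$ is a symplectic bundle.

For a closed point $Q$, let $K_Q=\kappa(\!(t)\!)$ be the completion of $k(X)$ and $\O_Q$ its ring of integers. The space $W_Q:=K_Q/K_Q^p$ is a symplectic vector space over $K_Q$ under $*$. The \emph{order} of a nonzero $\varphi\in W_Q$ is the least exponent prime to $p$ in its expansion, so that $\ord\varphi=\ord(d\varphi)+1$. The elements of order at least $n$ form an $\O_Q$-lattice $W_{\ge n}$, whose dual is $W_{\ge1-n}$. The completed stalk of $\Bscr_X$ is $W_{\ge1}$. The \emph{index} of a lattice $\Lambda\subset W_Q$ is
\[
\ind\Lambda:=\dim_\kappa\Lambda/(\Lambda\cap W_{\ge1})-\dim_\kappa W_{\ge1}/(\Lambda\cap W_{\ge1}).
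\]

\begin{defn}
For a tuple of lattices $\Lambda=(\Lambda_Q)_{Q\in S}$, let $\Bscr(\Lambda)$ be the bundle of rational sections of $\Bscr_X$ that are regular off $S$ and lie in $\Lambda_Q$ at each $Q\in S$.
\end{defn}

We have $\chi(\Bscr(\Lambda))=\sum_Q\ind(\Lambda_Q)\deg Q$, and $\Bscr(\Lambda)$ is symplectic if every $\Lambda_Q$ is self-dual.

Now let $\pi:Y\to X$ be cyclic of $p$-power degree $N=2m+1$ and \'etale off $S$. The $\sigma$-invariants of $R_Q[1/t]/R_Q[1/t]^p=W_Q\otimes_{K_Q}R_Q[1/t]$ are $W_Q$. For $0\le i\le N-1$ we may therefore set
\[
\Lambda_{i,Q}:=T^i\bigl(\ker(T^{i+1}\mid R_Q/R_Q^p)\bigr)\subset W_Q,\qquad \Gscr_i:=\Bscr\bigl((\Lambda_{i,Q})_{Q}\bigr).
\]
These are lattices by the normal basis theorem, and they depend only on the local extensions. Clearly $\Gscr_0\supset\Gscr_1\supset\dots\supset\Gscr_{N-1}$.

\begin{prop}\label{prop:structure}
With this notation:
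\begin{enumerate}
\item $\chi(\Gscr_i)+\chi(\Gscr_{N-1-i})=0$, and the lattices $\Lambda_{m,Q}$ are self-dual;
\item $\lambda(\pi)=\sum_{i<m}\chi(\Gscr_i)$;
\item $\lambda(\pi)+h^0(\Gscr_m)\le a_Y\le\lambda(\pi)+h^0(\Gscr_m)+(N-1)\,h^0(\Gscr_{m+1})$.
\end{enumerate}
In particular, $a_Y=\lambda(\pi)$ if and only if $H^0(\Gscr_m)=0$.
\end{prop}

\begin{proof}
Let $\Escr=\pi_*\Bscr_Y$. By duality for $\pi$, the trace of Raynaud's pairing makes $\Escr$ a symplectic bundle. The pairing is $\sigma$-invariant, so the adjoint of $T$ is $-\sigma^{-1}T$. Over $X-S$ the map $\varphi\otimes v\mapsto v^p\varphi$ is an isomorphism $\Bscr_X\otimes\pi_*\O_Y\simeq\Escr$, and $\pi_*\O_Y$ is locally free of rank one over $\O_X[T]/(T^N)$. Hence the subbundles $\Escr_i:=\ker T^i$ agree with $T^{N-i}\Escr$ over $X-S$, and so $\Escr_i^\perp=\Escr_{N-i}$ on $X$. Furthermore, $T^i$ induces an isomorphism $\Escr_{i+1}/\Escr_i\simeq\Gscr_i$. We obtain perfect pairings $\Gscr_i\times\Gscr_{N-1-i}\to\Omega^1_X$, and Serre duality gives
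\begin{equation}\label{eq:serre}
h^1(\Gscr_i)=h^0(\Gscr_{N-1-i}).
\end{equation}
This proves the first assertion of (i). For the second, choose $v\in k(Y)$ with $T^{2m}v=\Tr v=1$. A rational section $\varphi$ of $\Gscr_m$ lifts to the rational section $\varphi\otimes T^mv$ of $\Escr_{m+1}$, and
\[
\Tr(T^mv\cdot T^mv)=\Tr\bigl(v\cdot(-\sigma^{-1})^mT^{2m}v\bigr)=(-1)^m .
\]
So the perfect pairing on $\Gscr_m$ is $(-1)^m$ times Raynaud's pairing, which proves (i).

The sheaf $\Escr_m/T^{m+1}\Escr$ is supported on $S$, and $T^{m+1}\Escr\simeq\Escr/\Escr_{m+1}$. Thus (i) gives
\[
2\lambda(\pi)=\chi(\Escr_m)-\chi(\Escr/\Escr_{m+1})=2\sum_{i<m}\chi(\Gscr_i).
\]
As $\chi(\Gscr_m)=0$ and $H^1$ is right exact, we find
\[
a_Y\ge h^0(\Escr_{m+1})=\lambda(\pi)+h^1(\Escr_{m+1})\ge\lambda(\pi)+h^1(\Gscr_m)=\lambda(\pi)+h^0(\Gscr_m).
\]
On the other hand, \eqref{eq:serre} gives $a_Y\le\sum_ih^0(\Gscr_i)=\lambda(\pi)+h^0(\Gscr_m)+2\sum_{i>m}h^0(\Gscr_i)$. The remaining claims follow since $\Gscr_i\subset\Gscr_{m+1}\subset\Gscr_m$ for $i>m$.
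\end{proof}

\section{Local Calculations for Artin--Schreier Covers}\label{sec:local}

We now take $N=p$, so that $m=r$. Let $f\in K_Q$ have a pole of order $d$ prime to $p$. The elements $f,\dots,f^{p-1}$ form a basis of $W_Q$, and their orders are distinct modulo $p$.

\begin{defn}
For $0\le i\le p-1$ put
\[
\Lambda_i(f):=\bigoplus_{j=1}^{p-1}\bigl\{c*f^j:\ \ord(c^pf^j)\ge\theta(i,j)\bigr\},\qquad
\theta(i,j):=\begin{cases}-(p-1-i)d/p&\text{if }i+j<p,\\ id/p&\text{if }i+j\ge p.\end{cases}
\]
\end{defn}

\begin{lem}\label{lem:index}
These lattices have the following properties:
\begin{enumerate}
\item $\Lambda_i(f)$ depends only on $f$ modulo $t^{-\lfloor d/p\rfloor}\O_Q$;
\item $\ind\Lambda_i(f)+\ind\Lambda_{p-1-i}(f)=0$;
\item $\ind\Lambda_{r+1}(f)\le p-4rd/p^2$;
\item $\sum_{i<r}\ind\Lambda_i(f)=L(d)$.
\end{enumerate}
\end{lem}

\begin{proof}
Changing $f$ as in (i) changes an element $c^pf^j$ of $\Lambda_i(f)$ by one of order at least $\theta(i,j)+d-d/p\ge id/p$. Since $\Lambda_i(f)$ contains all elements of order at least $id/p$, this gives one inclusion, and the other follows by symmetry.

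No $\theta(i,j)$ is an integer, so counting orders in each class modulo $p$ gives
\begin{equation}\label{eq:index}
\ind\Lambda_i(f)=\sum_{j=1}^{p-1}\left(\fl{\frac{jd}{p}}-\fl{\frac{jd+\theta(i,j)}{p}}\right).
\end{equation}
We will use the identity $\fl{x}=d-1-\fl{d-x}$ for $x\notin\ZZ$. Together with $\theta(p-1-i,p-j)=-\theta(i,j)$ it proves (ii). The $j$-th term of \eqref{eq:index} is at most $1-\theta(i,j)/p$, and $\sum_j\theta(r+1,j)=((r+1)^2-(r-1)^2)d/p$. This proves (iii).

For (iv), note that $(jd+\theta(i,j))/p$ equals $(j-1)d/p+(i+1)d/p^2$ if $i+j<p$, and equals $jd/p+id/p^2$ otherwise. Put $A_i:=\sum_{j=p-i}^{p-1}\fl{jd/p+id/p^2}$. Hermite's identity gives $\sum_{j=0}^{p-1}(\fl{jd/p+x}-\fl{jd/p})=\fl{px}$, and so \eqref{eq:index} becomes
\[
\ind\Lambda_i(f)=A_{i+1}-A_i-\fl{(i+1)d/p}.
\]
The sum over $i<r$ is $A_r-\sum_{i=1}^r\fl{id/p}$. Replacing each of its $2r$ terms $\fl{x}$ by $d-1-\fl{d-x}$ yields
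\[
\sum_{i=r+1}^{p-1}\fl{\frac{id}{p}}-\sum_{j=0}^{r-1}\fl{\frac{jd}{p}+\frac{(r+1)d}{p^2}}=L(d).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lattices}
Suppose that at each $Q\in S$ the cover $\pi$ is given by $y^p-y=f_Q$, where $f_Q\in K_Q$ has order $-d_Q$. Then $\Lambda_{i,Q}=\Lambda_i(f_Q)$ for all $i$ and $Q$. Consequently $\lambda(\pi)=L(D)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:structure}(i) and Lemma~\ref{lem:index}(ii), it suffices to show that $\Lambda_i(f_Q)\subset\Lambda_{i,Q}$ for all $i$ and $Q$. Write $f=f_Q$ and $d=d_Q$. Let $v$ be the normalized valuation of $R_Q$, so that $v(y)=-d$ and $v(f)=-pd$. Suppose that $n:=\ord(c^pf^j)\ge\theta(i,j)$.

If $i+j\ge p$, put $\xi:=c^pf^jy^i$. Then $v(\xi)=pn-id\ge0$, $T^{i+1}\xi=0$, and $T^i\xi=i!\,c^pf^j$.

If $i+j<p$, we use that $y+f=y^p$ is a $p$-th power. Modulo $p$-th powers,
\[
\xi:=c^p\sum_{l\le i}\binom{i+j}{l}y^lf^{i+j-l}\equiv-c^p\sum_{l>i}\binom{i+j}{l}y^lf^{i+j-l}.
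\]
The right side has valuation at least $v(c^py^{i+1}f^{j-1})=pn+(p-1-i)d\ge0$, so the class of $\xi$ lies in $R_Q/R_Q^p$. The left side shows that $T^{i+1}\xi=0$ and $T^i\xi=i!\binom{i+j}{i}c^pf^j$.

In both cases $c*f^j\in\Lambda_{i,Q}$. The last claim follows from Proposition~\ref{prop:structure}(ii) and Lemma~\ref{lem:index}(iv).
\end{proof}

This allows us to replace a random cover by independent random Laurent series.

\begin{cor}\label{cor:model}
Suppose that $D':=\sum_Q\fl{d_Q/p}[Q]$ has degree greater than $2g_X-2$. Then $\Cscr(D)$ is nonempty. For a random cover in $\Cscr(D)$, the lattices $\Lambda_{i,Q}$ have the same joint law as the lattices $\Lambda_i(f_Q)$, where the $f_Q$ are independent and uniformly distributed in $t^{-d_Q}\O_Q^\times$.
\end{cor}

\begin{proof}
Since $H^1(\O_X(D'))=0$, the ring $A=H^0(X-S,\O_X)$ surjects onto $\bigoplus_QK_Q/t^{-\lfloor d_Q/p\rfloor}\O_Q$. As $X-S$ is affine, a cover in $\Cscr(D)$ has an equation $y^p-y=f$ with $f\in A$, unique up to adding $g^p-g$ with $g\in A$. There are $g_Q\in K_Q$ such that $f+g_Q^p-g_Q$ has order $-d_Q$. Approximating them by some $g\in A$, we may assume that $f$ has polar divisor $D$. The remaining freedom is $g\in H^0(\O_X(D'))$, so all covers have the same number of such equations. A uniformly random function with polar divisor $D$ therefore gives a uniformly random cover. By the surjectivity above, such functions exist, and their classes modulo the $t^{-\lfloor d_Q/p\rfloor}\O_Q$ are independent and uniform among classes of order $-d_Q$. Now apply Lemma~\ref{lem:index}(i) and Proposition~\ref{prop:lattices}.
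\end{proof}

\section{Bounds on Average}\label{sec:bounds}

Let $\Nscr_Q$ be the Nottingham group, which consists of the continuous $\kappa$-automorphisms $t\mapsto t+c_2t^2+\cdots$ of $K_Q$. This compact group acts on $W_Q$ and preserves orders. It therefore permutes the lattices of any given index, with finite orbits. Write $q_Q=|\kappa|$ and $g=g_X$.

\begin{lem}\label{lem:transitive}
If $\varphi\in W_Q$ has order $n$ and $\gamma\in\Nscr_Q$ is Haar random, then $\gamma\varphi$ is uniformly distributed in $\varphi+W_{\ge n+1}$.
\end{lem}

\begin{proof}
As $p\nmid n$, we can represent $\varphi$ by $cw^n$ with $c\in\kappa^\times$ and $w\in t+t^2\O_Q$. Then $\gamma w$ is uniform in $t+t^2\O_Q$. The $n$-th power map is an automorphism of $1+t\O_Q$, so $c(\gamma w)^n$ is uniform in $ct^n+t^{n+1}\O_Q$. Now project to $W_Q$.
\end{proof}

\begin{prop}\label{prop:moment}
There is a constant $c_0=c_0(X,S)$ with the following property. Let $\Lambda=(\Lambda_Q)_{Q\in S}$ be a random tuple of lattices whose law is invariant under $\prod_Q\Nscr_Q$, and suppose that $\chi:=\chi(\Bscr(\Lambda))$ is constant. Then
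\[
\EE\bigl(q^{h^0(\Bscr(\Lambda))}-1\bigr)\le c_0\,q^{\chi}.
\]
If $S=\{Q\}$ and $\Lambda_Q$ always has elements of at least $\rho$ distinct orders less than $-2g$, then $c_0$ may be replaced by $1+c_0q^{-\rho}$. If $S=\{Q\}$ and $g=0$, it may be replaced by $1$.
\end{prop}

\begin{proof}
It suffices to treat the law of $\gamma\Lambda$, where $\Lambda$ is fixed and $\gamma\in\prod_Q\Nscr_Q$ is Haar random. We count nonzero sections according to their orders $n=(n_Q)$. Each $n_Q$ must lie in the set $\Sigma_Q$ of orders of nonzero elements of $\Lambda_Q$. Let $b_Q$ be the number of elements of $\Sigma_Q$ less than $n_Q$, so that $n\mapsto(b_Q)$ is a bijection from $\prod_Q\Sigma_Q$ to $\ZZ_{\ge0}^S$. Write $\Bscr(n)$ for the bundle defined by the lattices $W_{\ge n_Q}$, and let $M(n)$ be the number of its sections with order exactly $n_Q$ at every $Q$.

By Lemma~\ref{lem:transitive}, each of these $M(n)$ sections belongs to $\Bscr(\gamma\Lambda)$ with probability
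\[
\prod_Q[W_{\ge n_Q+1}:W_{\ge n_Q+1}\cap\Lambda_Q]^{-1}=\prod_Q[W_{\ge n_Q}:W_{\ge n_Q}\cap\Lambda_Q]^{-1}=q^{\chi-\chi(\Bscr(n))}\prod_Qq_Q^{-b_Q}.
\]
Here we used that $n_Q\in\Sigma_Q$ and that $W_{\ge n_Q}\cap\Lambda_Q$ has colength $b_Q$ in $\Lambda_Q$. The expectation is therefore
\begin{equation}\label{eq:moment}
q^\chi\sum_n\frac{M(n)}{q^{\chi(\Bscr(n))}}\prod_Qq_Q^{-b_Q}.
\end{equation}
Serre duality and the injection $\varphi\mapsto d\varphi$ give
\begin{equation}\label{eq:h1}
h^1(\Bscr(n))=h^0(\Bscr(1-n))\le h^0\bigl(\Omega^1_X(\textstyle\sum_Qn_Q[Q])\bigr).
\end{equation}
If $M(n)\neq0$, then the divisor of $d\varphi$ shows that $\sum_Q(n_Q-1)\deg Q\le2g-2$. In that case $h^1(\Bscr(n))\le4g+\deg S$ by \eqref{eq:h1}. The fractions in \eqref{eq:moment} are thus at most $q^{4g+\deg S}$, and we may take $c_0=q^{4g+\deg S}\prod_Q(1-q_Q^{-1})^{-1}$.

Suppose that $S=\{Q\}$. For $n<-2g$, \eqref{eq:h1} gives $h^1(\Bscr(n))=h^1(\Bscr(n+1))=0$, so the fraction equals $1-q_Q^{-1}$. These terms contribute at most $q^\chi$ in total. The other terms have $b_Q\ge\rho$ and contribute at most $c_0q^{\chi-\rho}$. When $g=0$ they vanish, since $M(n)\ne0$ forces $n<0$.
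\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
The first sentence is contained in Propositions~\ref{prop:structure} and~\ref{prop:lattices}. Let $t=1/x$. The additive group of Witt vectors of a given length over $k(\!(t)\!)$ is the direct sum of those over $k[x]$ and over $tk[\![t]\!]$, and $F-1$ is bijective on the second summand. By Artin--Schreier--Witt theory, restriction is thus a bijection from $\ZZ/N\ZZ$-covers of the affine line to $\ZZ/N\ZZ$-extensions of $k(\!(t)\!)$. Hence $\Nscr_\infty$ permutes the finitely many covers with given breaks by transport of structure, compatibly with its action on the lattices $\Lambda_{m,\infty}$. Proposition~\ref{prop:moment} gives $\EE(q^{h^0(\Gscr_m)}-1)\le1$, so $H^0(\Gscr_m)\ne0$ with probability at most $1/(q-1)$. We conclude by Proposition~\ref{prop:structure}.
\end{proof}

\section{Invariant Measures}\label{sec:measures}

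In this section $K=\kappa(\!(t)\!)$ is a local field of odd characteristic with ring of integers $\O$. Let $G=\Sp_{2r}(K)$, let $\Gamma\subset G$ be a discrete subgroup of finite covolume, and put $\Xscr=\Gamma\backslash G$. Let $G_0=\Sp_{2r}(\O)$, and let $G_n$ be its principal congruence subgroup of level $t^n$. Matrices carry the maximum norm, and $\Sym$ denotes the space of symmetric $r\times r$ matrices. For $B,C\in\Sym$ and $A\in\mathrm{GL}_r(K)$ put
\[
u(C)=\begin{pmatrix}1&0\\C&1\end{pmatrix},\quad
u^+(B)=\begin{pmatrix}1&B\\0&1\end{pmatrix},\quad
\ell(A)=\begin{pmatrix}A^{-1}&0\\0&A^{\top}\end{pmatrix},\quad
\alpha=\begin{pmatrix}t^{-1}&0\\0&t\end{pmatrix}.
\]
The elements $u(C)\ell(A)$ form a parabolic subgroup $P$, and
\begin{equation}\label{eq:conj}
\alpha^ju(C)\alpha^{-j}=u(t^{2j}C),\qquad\alpha^{-j}u^+(B)\alpha^j=u^+(t^{2j}B).
\end{equation}
A \emph{Hankel matrix} is one of the form $(c_{i+j})_{1\le i,j\le r}$. Let $U$ be the group of all $u(H)$ with $H$ Hankel. We call $x\in\Xscr$ \emph{recurrent} if some compact set contains $x\alpha^{-j}$ for infinitely many $j\ge0$. We will prove the following.

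\begin{prop}\label{prop:rigidity}
Let $\mu$ be a $U$-invariant probability measure on $\Xscr$ for which almost every point is recurrent. Then $\mu$ is the $G$-invariant probability measure $\mu_G$.
\end{prop}

Our first lemma is what keeps the proof short. It forces nearby orbits to separate in unipotent directions, so that no intermediate subgroups need to be considered.

\begin{lem}\label{lem:hankel}
If $B\in\Sym$ is nonzero, the matrices $HBH$ with $H$ Hankel span $\Sym$.
\end{lem}

\begin{proof}
Suppose that $B'\in\Sym$ satisfies $\Tr(B'HBH)=0$ for all Hankel $H$. For $s\in K$ let $v_s=(1,s,\dots,s^{r-1})^\top$, so that $v_sv_s^\top$ is Hankel. Polarizing gives $2(v_s^\top Bv_{s'})(v_s^\top B'v_{s'})=0$ for all $s,s'\in K$. As $v_s^\top Bv_{s'}$ is a nonzero polynomial in $s$ and $s'$, we get $B'=0$.
\end{proof}

\begin{lem}\label{lem:parabolic}
Let $\mu$ be a $U$-invariant probability measure and put $P_0=P\cap G_0$. If $x$ is recurrent, then $\mu(xP_0)=0$.
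\end{lem}

\begin{proof}
Suppose not, and let $H\ne0$ be Hankel. The sets $xP_0u(t^{-i}H)$ all have the same positive measure, so there are arbitrarily large $i<j$ for which the $i$-th and $j$-th sets meet. Then $\Stab(x)$ meets $P_0u((t^{-j}-t^{-i})H)P_0$. Thus $\Stab(x)$ has infinitely many elements in the group $P_0u(\Sym)$. By \eqref{eq:conj}, conjugation by $\alpha^j$ moves each of them into $P_0$ for all large $j$. Hence $|\Stab(x\alpha^{-j})\cap G_0|\to\infty$. But the function $y\mapsto|\Stab(y)\cap G_0|$ is finite and constant on $G_0$-orbits, so it is bounded on compact sets. This contradicts recurrence.
\end{proof}

For a $K$-subspace $\uu\subset\Sym$, let $\uu_0$ be its unit ball with Haar probability measure $dC$. For $\tau\in K^\times$ put
\[
\Av_\tau\phi(x):=\int_{\uu_0}\phi(x\,u(\tau C))\,dC .
\]
Suppose that $\mu$ is invariant and ergodic for $u(\uu)$. The $\Av_\tau$ are averages over an increasing family of compact groups, so the reverse martingale theorem shows that $\Av_\tau\phi\to\int\phi\,d\mu$ almost everywhere as $|\tau|\to\infty$, for every $\phi\in L^1(\mu)$. Call $x$ \emph{generic} if this holds at $x$ for all locally constant $\phi$ with compact support. These functions form a space of countable dimension, so almost every point is generic.

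\begin{lem}\label{lem:shear}
If $\mu$ is as in Proposition~\ref{prop:rigidity} and is ergodic for $U$, then $\mu$ is invariant under $u(\Sym)$.
\end{lem}

\begin{proof}
Let $\uu$ be the largest $K$-subspace of $\Sym$ such that $u(\uu)$ preserves $\mu$. It contains the Hankel matrices, so $u(\uu)$ acts ergodically. Suppose that $\uu\ne\Sym$. Choose a complement $\vv$ such that the projections $\pr_\uu$ and $\pr_\vv$ do not increase norms. Let $\mathfrak s$ be the closed subgroup of those $v\in\vv$ for which $u(v)$ preserves $\mu$. Since $u(v)$ commutes with $u(\uu)$, we have $v\in\mathfrak s$ whenever $z$ and $zu(v)$ are both generic for some $z$.

We will show that for every $\rho\ge1$ there is a $v$ with $|v|\ge\rho$ and $\O v\subset\mathfrak s$. Rescaling these vectors to norm one and passing to a limit then produces a $K$-line in $\mathfrak s$, contradicting the maximality of $\uu$.

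\emph{Step 1: nearby points.} Choose a compact set $Z_0$ of generic points with $\mu(Z_0)>14/15$. There is a set $Z$ of recurrent points with $\mu(Z)>0$, and a bound $R$, such that $\Av_\tau1_{Z_0}\ge14/15$ on $Z$ for all $|\tau|\ge R$. For each $n\ge1$ choose $x_n\in Z$ with $\mu(Z\cap x_nG_n)>0$. By Lemma~\ref{lem:parabolic} there is a $g_n\in G_n-P$ with $x_ng_n\in Z$. Write
\[
g_n=u(C_n)\ell(A_n)u^+(B_n),\qquad\text{so that } C_n\to0,\quad A_n\to1,\quad 0\ne B_n\to0 .
\]
For $|B_n||C|<1$, multiplying matrices gives $g_nu(C)=u(\Phi_n(C))\,b_n(C)$, where
\[
\Phi_n(C)=C_n+A_n^\top C(1+B_nC)^{-1}A_n,\qquad
b_n(C)=\ell(A_n)\begin{pmatrix}1+B_nC&B_n\\0&(1+CB_n)^{-1}\end{pmatrix}.
\]

\emph{Step 2: the scale of separation.} The linear and quadratic parts of $\pr_\vv\Phi_n$ on $\uu$ are
\[
\psi_{n,1}(C)=\pr_\vv(A_n^\top CA_n),\qquad\psi_{n,2}(C)=-\pr_\vv(A_n^\top CB_nCA_n).
\]
Their supremum norms on $\uu_0$ tend to zero. By Lemma~\ref{lem:hankel}, the linear map sending $B$ to the quadratic map $C\mapsto\pr_\vv(CBC)$ on $\uu$ is injective. Since $A_n\to1$, there is therefore a $c>0$ with $\|\psi_{n,2}\|\ge c|B_n|>0$ for large $n$. Choose $\tau_n\in K^\times$ with
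\[
\rho\le\max\bigl(|\tau_n|\,\|\psi_{n,1}\|,\ |\tau_n|^2\|\psi_{n,2}\|\bigr)\le\rho|t|^{-2}.
\]
Then $|\tau_n|\to\infty$ and $|\tau_n|^2|B_n|$ is bounded. Hence $|\tau_n||B_n|\to0$ and $|\tau_n|^3|B_n|^2\to0$. After passing to a subsequence, $\tau_n\psi_{n,1}\to\Psi_1$ and $\tau_n^2\psi_{n,2}\to\Psi_2$, where $\Psi_1$ is linear, $\Psi_2$ is quadratic, and $\max(\|\Psi_1\|,\|\Psi_2\|)\ge\rho$. Put $\Psi=\Psi_1+\Psi_2$. Uniformly for $C\in\uu_0$ we then have
\[
\pr_\vv\Phi_n(\tau_nC)\to\Psi(C)\qquad\text{and}\qquad b_n(\tau_nC)\to1 .
\]
Put $\beta_n(C)=\tau_n^{-1}\pr_\uu\Phi_n(\tau_nC)$. The identity
\[
\Phi_n(C)-\Phi_n(C')=A_n^\top(1+CB_n)^{-1}(C-C')(1+B_nC')^{-1}A_n
\]
shows that for large $n$ the map $\beta_n-\mathrm{id}$ has Lipschitz constant less than one on $\uu_0$. As $\beta_n(0)\to0$, the map $\beta_n$ is then an isometry of $\uu_0$ onto itself, so it preserves $dC$. In summary,
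\begin{equation}\label{eq:shear}
x_ng_nu(\tau_nC)=x_nu(\tau_n\beta_n(C))\cdot\epsilon_n(C),\qquad\text{where }\epsilon_n(C)\to u(\Psi(C)).
\end{equation}

\emph{Step 3: additional invariance.} For large $n$, the set of $C\in\uu_0$ for which both $x_ng_nu(\tau_nC)$ and $x_nu(\tau_n\beta_n(C))$ lie in $Z_0$ has measure at least $13/15$. So does the set $E$ of those $C$ for which this happens infinitely often. If $C\in E$, compactness and \eqref{eq:shear} give a $z\in Z_0$ with $zu(\Psi(C))\in Z_0$. Hence $\Psi(E)\subset\mathfrak s$.

Now let $C\in\uu_0$ be arbitrary. Since $7\cdot\frac{2}{15}<1$, a random choice of $C^{(1)},C^{(2)},C^{(3)}\in\uu_0$ has positive probability of placing all seven points $C+\sum_{i\in I}C^{(i)}$, for $\emptyset\ne I\subset\{1,2,3\}$, in $E$. The third differences of $\Psi$ vanish, so $\Psi(C)\in\mathfrak s$. For $c\in\O$ it follows that $\mathfrak s$ contains
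\[
\Psi(cC)-\Psi(-cC)=2c\Psi_1(C)\qquad\text{and}\qquad\Psi(C+cC)-\Psi(C)-\Psi(cC)=2c\Psi_2(C).
\]
For a suitable $C$, one of $\Psi_1(C)$ and $\Psi_2(C)$ is the required vector $v$.
\end{proof}

The last step is Margulis's mixing argument; see \cite{Moh} for its use in positive characteristic. It relies on the following case of the Howe--Moore theorem \cite{HM}.

\begin{fact}\label{fact:mixing}
For $\phi_1,\phi_2\in L^2(\Xscr,\mu_G)$, we have $\int\phi_1(y)\phi_2(y\alpha^j)\,d\mu_G(y)\to\int\phi_1\,d\mu_G\int\phi_2\,d\mu_G$ as $j\to\infty$.
\end{fact}

\begin{proof}[Proof of Proposition~\ref{prop:rigidity}]
By ergodic decomposition we may assume that $\mu$ is ergodic for $U$. By Lemma~\ref{lem:shear} it is then invariant and ergodic for $u(\Sym)$. Let $x$ be recurrent and generic for $\uu=\Sym$. Let $\phi$ be locally constant with compact support, and choose $n\ge1$ so that $\phi$ is $G_n$-invariant. Some orbit $\Omega$ of $G_n$ contains $x\alpha^{-j}$ for infinitely many $j$.

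The group $G_n$ is the product of $u(t^n\uu_0)$ and the subgroup $G_n^+$ of block upper triangular matrices. By \eqref{eq:conj} we have $\alpha^{-j}G_n^+\alpha^j\subset G_n$. For the values of $j$ above, it follows that
\[
\Av_{t^{n-2j}}\phi(x)=\int_{G_n}\phi(x\alpha^{-j}g\alpha^j)\,dg=\frac{1}{\mu_G(\Omega)}\int_\Omega\phi(y\alpha^j)\,d\mu_G(y),
\]
where $dg$ is Haar probability measure. The left side tends to $\int\phi\,d\mu$. The right side tends to $\int\phi\,d\mu_G$ by Fact~\ref{fact:mixing}.
\end{proof}

\section{Equidistribution}\label{sec:equi}

\subsection{Framed Bundles}

Fix $Q\in S$ and a uniformizer $t$ at $Q$. We use the notation of \S\ref{sec:measures} with $K=K_Q$. A \emph{frame} of $\Fscr\in\Bun_X$ is a basis $\ee=(e_1,\dots,e_r,e_1^*,\dots,e_r^*)$ of its completed stalk at $Q$ with $\langle e_i,e_j^*\rangle=\delta_{ij}\,dt$ and $\langle e_i,e_j\rangle=\langle e_i^*,e_j^*\rangle=0$. Let $\Xscr$ be the set of isomorphism classes of pairs $(\Fscr,\ee)$. An element $g\in G$ acts on the right, replacing $\ee$ by $\ee g$ and the completed stalk by the span of $\ee g$.

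Let $\mathbf G$ be the symplectic group of the generic fiber of $\Bscr_X$, and let $\mathbf A$ be the adele ring of $k(X)$. Perfect alternating forms of a given rank over a local ring are all isomorphic, so the usual adelic description of bundles gives
\[
\Xscr=\mathbf G(k(X))\backslash\mathbf G(\mathbf A)/\mathcal K^Q .
\]
Here $\mathcal K^Q$ is the product of the stabilizers of the completed stalks of $\Bscr_X$ away from $Q$.

\begin{fact}
The discrete subgroup $\mathbf G(k(X))$ has finite covolume in $\mathbf G(\mathbf A)$ \cite{Har69}, and $\mathbf G(k(X))\mathbf G(K_Q)$ is dense in $\mathbf G(\mathbf A)$ \cite{Pra}.
\end{fact}

Thus $\Xscr=\Gamma\backslash G$ for a discrete subgroup $\Gamma$ of finite covolume. The fiber of $\Xscr\to\Bun_X$ over $\Fscr$ is the compact open set $\Aut(\Fscr)\backslash G_0$. Hence $\sum_\Fscr1/|\Aut\Fscr|$ converges, and the Siegel measure is the image of $\mu_G$.

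For $l\ge0$, let $\Xscr_l\subset\Xscr$ be the set where $H^0(\Fscr(-l[Q]))=0$. This condition bounds the degrees of the subbundles of $\Fscr$, so it defines a bounded family of bundles. As $k$ is finite, it holds for only finitely many $\Fscr\in\Bun_X$. Therefore $\Xscr_l$ is compact and open.

\subsection{The Middle Bundle}

\begin{thm}\label{thm:equi}
As $\deg D\to\infty$, the law of the symplectic bundle $\Gscr_r$ attached to a random cover in $\Cscr(D)$ converges in total variation to the Siegel measure on $\Bun_X$.
\end{thm}

\begin{proof}
Since $\Bun_X$ is countable, it is enough to show that every sequence of divisors with $\deg D\to\infty$ has a subsequence along which the mass of each $\Fscr$ converges to its Siegel measure. We may therefore assume that $d_Q=d_0+p^2d_1$ for some fixed $Q\in S$, with $d_0$ fixed and $d_1\to\infty$. We use the model of Corollary~\ref{cor:model}.

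\emph{Step 1: a frame.} Let $d'\in\{1,\dots,p-1\}$ be congruent to $-d_0$ modulo $p$, and put $w=t^{d_Q+d'}f_Q$. Then $w$ is uniformly distributed in the fixed compact set $t^{d'}\O^\times$, on which $w':=dw/dt$ has order $d'-1$. By \eqref{eq:pairing}, the elements
\[
e_i(w):=w^i/i,\qquad e_i^*(w):=-(1/w')*w^{p-i}\qquad(1\le i\le r)
\]
form a symplectic basis $\ee(w)$ of $W_Q$.

As $w/f_Q$ is a $p$-th power, $\Lambda_r(f_Q)$ is spanned by multiples of these basis vectors. It contains $c*e_i(w)$ exactly when $p\ord c+id'\ge-rd_Q/p$, and it is self-dual. So it is spanned by $\ee(w)\alpha^s\delta$, where $s=rd_1$ and $\delta\in G$ is a diagonal matrix depending only on $d_0$.

Let $x(w)\in\Xscr$ be the bundle defined by the span of $\ee(w)\alpha^s$ at $Q$ and by the lattices $\Lambda_r(f_{Q'})$ at the other points $Q'\in S$, with frame $\ee(w)\alpha^s$. Then $\Gscr_r$ is the bundle underlying $x(w)\delta$. It suffices to prove that the law $\nu_D$ of $x(w)$ converges weakly to $\mu_G$ along a subsequence.

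\emph{Step 2: tightness and recurrence.} For any $j$, the span of $\ee(w)\alpha^{s-j}$ has the form $\bigoplus_{i=1}^{p-1}\{c*w^i:\ord c\ge l_i\}$, with integers $l_i$ independent of $w$. An element $\gamma\in\Nscr_Q$ carries it to the corresponding lattice for $\gamma w$, so its law is $\Nscr_Q$-invariant. The same holds at the other points of $S$. Applying Proposition~\ref{prop:moment} to the twist by $-l[Q]$ gives
\[
\nu_D(\Xscr_l\alpha^j)\ge1-c_0q^{-l}\qquad\text{for all }j,l\ge0 .
\]
So the $\nu_D$ are tight, and a subsequence converges to a probability measure $\mu$. The sets $\Xscr_l\alpha^j$ are compact and open, so $\mu$ satisfies the same inequalities. The set of points lying in $\Xscr_l\alpha^j$ for infinitely many $j$ then has measure at least $1-c_0q^{-l}$. Letting $l\to\infty$ shows that $\mu$-almost every point is recurrent.

\emph{Step 3: invariance.} Fix a Hankel matrix $H=(c_{i+j})$, and put
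\[
R(w):=-\sum_{l=2}^{2r}(c_l/w')^p\,w^{p+1-l},\qquad\widetilde w:=w+t^{2ps}R(w).
\]
The function $R$ is bounded and Lipschitz on $t^{d'}\O^\times$. For large $s$, the map $w\mapsto\widetilde w$ is therefore an isometry of this set onto itself, and preserves its measure.

Write $\ee(\widetilde w)=\ee(w)g$ with $g\in G$. In what follows, $O(t^n)$ refers to coordinates in the basis $\ee(w)$ for the action $*$, with bounds uniform in $w$ and $s$. Both $\widetilde w-w$ and its derivative are $t^{2ps}$ times bounded elements of $K$, so $g=1+O(t^{2s})$. The binomial theorem gives more precisely
\[
e_i(\widetilde w)=e_i(w)+t^{2s}*\bigl(w^{i-1}R(w)\bigr)+O(t^{4s}),\qquad
w^{i-1}R(w)=-\sum_{l=2}^{2r}(c_l/w')*w^{p+i-l}.
\]
For $1\le j\le r$, the term with $l=i+j$ contributes $c_{i+j}*e_j^*(w)$. In each remaining term the exponent $p+i-l$ is congruent modulo $p$ to one of $0,1,\dots,r$, so the term lies in the span of $e_1(w),\dots,e_r(w)$. Hence the lower left block of $g$ is $t^{2s}H+O(t^{4s})$. Conjugation by $\alpha^{-s}$ multiplies this block by $t^{-2s}$, multiplies the upper right block by $t^{2s}$, and fixes the diagonal blocks. So
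\[
x(\widetilde w)=x(w)\cdot\alpha^{-s}g\alpha^s,\qquad\text{where }\alpha^{-s}g\alpha^s\to u(H)\text{ uniformly in }w.
\]
As $x(\widetilde w)$ and $x(w)$ have the same law, $u(H)$ preserves $\mu$. Proposition~\ref{prop:rigidity} now gives $\mu=\mu_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\deg D$ be large. By Corollary~\ref{cor:model}, Proposition~\ref{prop:moment} applies to each $\Gscr_i$. With Lemma~\ref{lem:index}(iii) it gives
\[
\Prob\bigl(H^0(\Gscr_{r+1})\ne0\bigr)\le c_0\,q^{\,p\deg S-4r\deg D/p^2}.
\]
Outside this event, $a_Y=L(D)+h^0(\Gscr_r)$ by Propositions~\ref{prop:structure} and~\ref{prop:lattices}. The limit formula thus follows from Theorem~\ref{thm:equi}.

In all cases $a_Y-L(D)\le p\,h^0(\Gscr_r)$. Since $\EE(q^{h^0(\Gscr_r)})\le1+c_0$, the tail bound holds with $c=1+c_0$.

Finally, $\mu_X$ does not depend on $S$, so to bound $\mu_X(0)$ we may take $S=\{Q\}$. The number of orders less than $-2g_X$ occurring in $\Lambda_r(f_Q)$ tends to infinity with $d_Q$. Proposition~\ref{prop:moment} therefore gives $(q-1)\Prob(H^0(\Gscr_r)\ne0)\le1+o(1)$, and so $1-\mu_X(0)\le1/(q-1)$.
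\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The Projective Line}

Write $(b)_i=\prod_{l=0}^{i-1}(1-bq^l)$, and let $\qbin{n}{i}$ be the number of $i$-dimensional subspaces of $k^n$. We need the $q$-Chu--Vandermonde identity \cite[\S1.5]{GR} and its limit as $b\to\infty$:
\begin{equation}\label{eq:chu}
\sum_{i=0}^n\qbin{n}{i}q^{\binom i2}\Bigl(-\frac vb\Bigr)^i\frac{(b)_i}{(v)_i}=\frac{(v/b)_n}{(v)_n},\qquad
\sum_{i=0}^n\qbin{n}{i}\frac{q^{i(i-1)}v^i}{(v)_i}=\frac1{(v)_n}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:p1}]
By the Grothendieck--Harder classification \cite{Har68}, the elements of $\Bun_{\PP^1}$ are the bundles
\[
\Fscr=\bigoplus_{i=1}^r\bigl(\O(n_i-1)\oplus\O(-n_i-1)\bigr),\qquad n_1\ge\dots\ge n_r\ge0,
\]
with their hyperbolic pairings. We have $h^0(\Fscr)=\sum_in_i$. Let $m_1\ge m_2\ge\cdots$ be the partition conjugate to $(n_i)$, and let $P'\subset\Sp_{2r}(k)$ be the stabilizer of a chain of isotropic subspaces of dimensions $m_l$. Counting sections of the root line bundles gives
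\[
|\Aut\Fscr|=|P'|\,q^{\sum_i2(r+1-i)n_i}=|P'|\,q^{\sum_lm_l(2r+1-m_l)}.
\]
Put $v=zq^{-2r}$ and $x_i=q^{i(i-1)}v^i$. Then
\[
Z(z):=|\Sp_{2r}(k)|\sum_\Fscr\frac{z^{h^0(\Fscr)}}{|\Aut\Fscr|}=\sum_{I_1\supseteq I_2\supseteq\cdots}\ \prod_{l\ge1}x_{\dim I_l},
\]
where the last sum is over chains of isotropic subspaces of $k^{2r}$ that are eventually zero.

For fixed $I_1$ of dimension $n$, let $y_n$ be the sum of $\prod_{l\ge2}x_{\dim I_l}$ over the chains beginning with $I_1$. These power series are determined by $y_0=1$ and $y_n=\sum_i\qbin{n}{i}x_iy_i$. So $y_n=1/(v)_n$ by the second identity in \eqref{eq:chu}. With $b=-q^{-r}$, the number of isotropic subspaces of dimension $i$ is
\[
\qbin{r}{i}\prod_{l=0}^{i-1}(1+q^{r-l})=\qbin{r}{i}q^{ri-\binom i2}(b)_i .
\]
The first identity in \eqref{eq:chu} now gives
\[
Z(z)=\frac{(v/b)_r}{(v)_r}=\prod_{i=1}^r\frac{1+zq^{-i}}{1-zq^{-r-i}}.
\]
It remains to note that $Z(1)^{-1}=\prod_{i=1}^{2r}(1-q^{-i})\big/\prod_{i=1}^r(1-q^{-2i})=\prod_{i=1}^r(1-q^{1-2i})$. The statement about polynomials follows from Theorem~\ref{thm:main} and the proof of Corollary~\ref{cor:model}.
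\end{proof}

\begin{example}
Table~\ref{tab:data} compares Corollary~\ref{cor:p1} with the random samples of polynomials of degree $d$ over $\FF_p$ reported in \cite[Tables 1--3]{AMBB}. The agreement is already close for small $d$.
\end{example}

\begin{table}[ht]
\begin{tabular}{c|cc|cc|cc}
&\multicolumn{2}{c|}{$p=3$}&\multicolumn{2}{c|}{$p=5$}&\multicolumn{2}{c}{$p=7$}\\
$a_Y-L(d)$&$d=17$&limit&$d=11$&limit&$d=12$&limit\\ \hline
$0$&$.663$&$.667$&$.802$&$.794$&$.861$&$.855$\\
$1$&$.299$&$.296$&$.190$&$.198$&$.138$&$.142$\\
$\ge2$&$.038$&$.037$&$.008$&$.008$&$.001$&$.003$
\end{tabular}
\medskip
\caption{Observed and limiting frequencies for $y^p-y=f(x)$ over $\FF_p$}
\label{tab:data}
\end{table}

\subsection{Two Branch Points}

The bundle $\Gscr_r$ also gives equations for the $a$-number strata when $D$ is fixed.

\begin{example}
Let $p=5$, and let $f\in k(x)$ have poles of order $7$ at $\infty$ and $-1$ and no others, so that $L(D)=14$. Put $u=x+1$. Up to scalars, the expansions of $f$ at its poles are $x^7(1+a_1x^{-1}+a_2x^{-2}+\cdots)$ and $u^{-7}(1+b_1u+b_2u^2+\cdots)$. With $t=1/x$, the lattice $\Lambda_2(f)$ at $\infty$ consists of the series $\sum_{n\ge-2}\varphi_nt^n$ with
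\[
\varphi_{-1}=a_1\varphi_{-2}\qquad\text{and}\qquad\varphi_2-2a_1\varphi_1=(a_4-2a_1a_3)\varphi_{-2},
\]
and similarly at $-1$. Every section of $\Gscr_2$ is thus a combination of $x^2+a_1x$ and $u^{-2}+b_1u^{-1}$. The lattices $\Lambda_3(f)$ allow no poles, so $H^0(\Gscr_3)=0$. Proposition~\ref{prop:structure} gives
\[
a_Y=14+\dim\ker\begin{pmatrix}a_4-2a_1a_3&2a_1b_1+b_1-1\\2a_1b_1+b_1-1&b_4-2b_1b_3\end{pmatrix}.
\]
This family is considered in \cite[\S7.1]{BC}. The function found there with $a_Y=16$ has $(a_1,a_3,a_4)=(3,1,1)$ and $(b_1,b_3,b_4)=(3,3,3)$, and the matrix does vanish. The formula also shows that the locus $a_Y\ge15$ is a hypersurface, rather than of codimension two as the sample there suggested.
\end{example}

\end{document}
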